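\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A Kronecker Limit Formula for Abelian Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Laplacian of the Green function of the flat metric along an arbitrary Teichm\"uller disc, and compare it with the growth of this function as the surface degenerates. It follows that on every translation surface of area one and genus $g$ with $n$ zeros, the sum of $\mathrm{area}^3/\mathrm{length}^2$ over the cylinders of length at most $L$ is at most $\frac{6}{\pi(2g-2+n)}\log L+O(1)$. Equality holds for every surface in a hyperelliptic component, and for every algebraically primitive Veech surface with one zero.

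We also express the area of any algebraically primitive Teichm\"uller curve in terms of the dual graphs of its cusps.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\ge2$, and let $\omega$ be an Abelian differential on $X$ whose area form $\mu=\Re\omega\wedge\Im\omega$ has mass one. The flat metric $|\omega|$ has cone angle $2\pi b_p$ at $p$, where $b_p=\operatorname{ord}_p\omega+1$. Let $Z$ be the set of zeros, let $n=\#Z$, and put
$$N=\sum_{p\in Z}b_p=2g-2+n.$$
A \emph{cylinder} $C$ is a maximal family of parallel closed geodesics in $X\setminus Z$. It has a length $\ell=\ell(C)$, a height $h=h(C)$ and an area $a=\ell h$.

The \emph{Teichm\"uller disc} of $(X,\omega)$ consists of the structures $X_t$, on the same topological surface, defined by
$$\omega_t=\frac{\omega+t\bar\omega}{\sqrt{1-|t|^2}},\qquad t\in\DD=\{|t|<1\}.$$
They all have area form $\mu$. We give $\DD$ the metric of curvature $-1$, whose Laplacian is $\Delta=(1-|t|^2)^2\partial_t\partial_{\bar t}$.

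\subsection{Motivations}
Hu and Norton \cite{HN} expand periods near an arbitrary stable curve, with applications to strata and Teichm\"uller curves in view. Their leading terms are logarithms of the plumbing parameters, with coefficients read off from the dual graph. On a Teichm\"uller disc every cylinder is pinched in one direction, and its modulus plays the role of such a logarithm.

One wants to know how all these degenerations are related to each other. A relation arises from any function for which both the leading terms and the Laplacian are known. In genus one this is the content of Kronecker's limit formula. In higher genus, the determinant of the Laplace operator leads to the formula of Eskin, Kontsevich and Zorich \cite{EKZ}, which relates the count of cylinders weighted by area to the sum of the Lyapunov exponents. We obtain a second relation from the Green function. Its variable term lowers the count, so it gives an upper bound for all surfaces. This term also vanishes in important cases, and then the count is determined exactly.

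\subsection{Results and structure of the paper}
Let $G$ be the Green function of $\mu$, regularized on the diagonal by means of the flat distance (Section \ref{sec:green}). For $p\in X$ define a linear form on holomorphic differentials by
\begin{equation}\label{beta}
\beta_p(\eta)=\int_X \partial G(\cdot,p)\,\frac{\eta}{\omega}\,d\mu .
\end{equation}
Here $\partial=\partial/\partial z$ in coordinates with $\omega=dz$. Linear forms are measured in the norm dual to $(\int|\eta/\omega|^2d\mu)^{1/2}$.

\begin{thm}[=Theorem \ref{var}]\label{intro:var}
For any points $p,q\in X$, along the Teichm\"uller disc,
$$\Delta\, G(p,q)=\frac{\delta_{pq}}{4\pi b_p}-8\Re\langle\beta_p,\beta_q\rangle .$$
\end{thm}

The main application holds for every surface, with no assumption of genericity.

\begin{thm}[=Theorems \ref{count} and \ref{MW}]\label{intro:count}
For every $(X,\omega)$ of area one, as $L\to\infty$,
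\begin{align}
\sum_{\ell(C)\le L}\frac{a^3}{\ell^2}&\le\frac{6}{\pi(2g-2+n)}\log L+O(1),\label{cube}\\
\sum_{\ell(C)\le L}\frac{a^2(2-a)}{\ell^2}&\le\frac{6}{\pi}\log L+O(1).\label{square}
\end{align}
Equality holds in \eqref{cube} for every surface in $\calH^{\rm hyp}(2g-2)$ or $\calH^{\rm hyp}(g-1,g-1)$, and for every algebraically primitive Veech surface in $\calH(2g-2)$.
\end{thm}

The error terms may depend on the surface. If $\sum_{\ell\le L}a^3\sim\pi c_3L^2$, then partial summation turns \eqref{cube} into a bound for the Siegel--Veech constant,
$$c_3\le\frac{3}{\pi^2(2g-2+n)},$$
and this is attained in every genus. In particular, cylinders that occupy a fixed proportion of the area become rare on \emph{all} surfaces of large genus. For square-tiled surfaces the result is a finite statement.

\begin{cor}[=Corollary \ref{origami}]
Let $\calO$ be the $\SL_2(\ZZ)$-orbit of a surface tiled by $d$ unit squares. Choose a surface in $\calO$ and one of its squares uniformly at random, and let $h$ be the height of the horizontal cylinder through that square. Then the mean of $h^2$ is at most $d/(2g-2+n)$, with equality in the hyperelliptic components.
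\end{cor}

At a cusp $c$ of a Teichm\"uller curve, the dual graph $\Gamma_c$ of the stable curve has one edge $e$ for each cylinder. We give it the length $k_e$ equal to the number of twists that the primitive parabolic element performs in that cylinder. The areas $a_e$ and the cone angles define a charge on $\Gamma_c$, whose electrical energy we denote by $\calE(\Gamma_c)$ (Section \ref{sec:teich}).

\begin{thm}[=Theorems \ref{covol} and \ref{MW}]
The hyperbolic area of an algebraically primitive Teichm\"uller curve is $4\pi(2g-2+n)\sum_c\calE(\Gamma_c)$. In $\calH(2g-2)$ this equals
$$\frac{\pi(2g-1)}3\sum_c\sum_e k_ea_e^2 .$$
For an arbitrary Teichm\"uller curve the same expression is a lower bound for the area. If the bound is strict, then the family of Jacobians has a section of infinite order over a finite unramified cover of the curve.
\end{thm}

We do not obtain a lower bound for the cylinder count of a general surface, nor a classification of the cases of equality.

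Section \ref{sec:green} fixes the notation, and Section \ref{sec:var} proves the variational formula. Section \ref{sec:count} treats degeneration and counting. Examples are given in Section \ref{sec:ex}, and Teichm\"uller curves are treated in Section \ref{sec:teich}.

\subsection{Prior work}
The plumbing expansions of \cite{HN} extend those of Fay \cite{Fay} and Yamada \cite{Yam}. We need only leading terms, but we need them uniformly over a stratum, so we use the Dirichlet principle in place of these expansions. The passage from Green functions to electrical networks is familiar in Arakelov theory \cite{Zh,dJ}.

Masur \cite{Ma} proved a quadratic upper bound for the number of cylinders. Quadratic asymptotics were proved by Veech \cite{Ve} for lattice surfaces and by Eskin and Masur \cite{EM} for almost every surface. Vorobets \cite{Vo} found the distribution of the areas on a generic surface of a stratum. I know of no earlier sharp bound for $c_3$ valid on all surfaces.

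Our overall strategy is that of \cite{EKZ}. Lemma \ref{second} uses the orthogonal decomposition behind Forni's variational formulas \cite{Fo}. It is related to the second variations of extremal length \cite{LS} and of the Robin constant \cite{MY}. For a divisor of degree zero supported on the zeros, the integral of Theorem \ref{intro:var} over a Teichm\"uller curve corresponds to the known formula for its height; see \cite{Ha}, and \cite{CM} for the self-intersection of a zero. The additional point here is that the area form behaves like one more section, of self-intersection zero, and does so on every disc. Section \ref{sec:teich} relies on M\"oller's theorems \cite{Mo1,Mo2}, and uses line bundles on the Jacobian in a way reminiscent of quadratic Chabauty \cite{BD}. For finiteness and classification results on algebraically primitive curves, see \cite{EFW,Lee}.

\section{Green Functions of Flat Surfaces}\label{sec:green}

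Write $d(\cdot,\cdot)$ for the flat distance and $\sys X$ for the length of the shortest saddle connection. Every cylinder has $\ell\ge\sys X$, and $\sys X<2$ because the area is one. Let $D(u)=\int|\nabla u|^2d\mu$ be the Dirichlet integral.

\subsection{Regularization}
The Green function is defined by
$$-\nabla_x^2G(x,y)\,\mu=\delta_y-\mu,\qquad \int G(x,y)\,d\mu(x)=0 .$$
Near $p$ choose a holomorphic coordinate $w$ with $\omega=d(w^{b_p})$. Since $\mu$ is a smooth form, $G(x,y)+\frac1{2\pi}\log|w(x)-w(y)|$ is smooth near $(p,p)$. We define $G(p,p)$ as its value there. Equivalently,
$$G(p,p)=\lim_{x\to p}\Big(G(x,p)+\frac{1}{2\pi b_p}\log d(x,p)\Big).$$

The surfaces $X_t$ form a holomorphic family, with fibre coordinate $(z+t\bar z)^{1/b_p}$ near $p$. In these charts the area forms vary smoothly. Hence the Green function off the diagonal, and the regular part above, depend smoothly on $t$. Each set $\DD\times\{x\}$ is a holomorphic section of the family. We put
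$$E=\sum_{p,q\in Z}\frac{b_pb_q}{N^2}\,G(p,q),\qquad \beta=\sum_{p\in Z}\frac{b_p}{N}\,\beta_p .$$

\subsection{Energy}
For a signed measure $\sigma$ of mass zero let
\begin{equation}\label{energy}
\calE(\sigma)=\sup_u\big(2\sigma(u)-D(u)\big),
\end{equation}
where $u$ runs over the real continuous functions in $W^{1,2}(X)$. We only use combinations of $\mu$ and of the uniform probability measures $\nu_{p,\rho}$ on small circles $\{d(\cdot,p)=\rho\}$. For these the supremum is attained at the potential $u=\int G(\cdot,y)\,d\sigma(y)$, and $\calE(\sigma)=\iint G\,d\sigma\,d\sigma$.

\begin{lm}\label{smear}
Suppose that the closed discs of radius $\rho$ about $p_1,\dots,p_k$ are embedded and disjoint, and contain no zeros other than their centres. If $\sum s_i=1$, then
$$\calE\Big(\sum_i s_i\nu_{p_i,\rho}-\mu\Big)=\sum_{i,j}s_is_jG(p_i,p_j)-\frac{\log\rho}{2\pi}\sum_i\frac{s_i^2}{b_{p_i}}+\frac{\rho^2}2 .$$
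\end{lm}

\begin{proof}
The disc about $p=p_i$ is round in the coordinate $w$, and $G(\cdot,y)-d(\cdot,p)^2/4$ is harmonic on it away from $y$. By the mean value property, $\nu_{p,\rho}(G(\cdot,y))$ equals $G(p,y)+\rho^2/4$ when $d(y,p)\ge\rho$. When $y=p$ it equals $G(p,p)-\frac{\log\rho}{2\pi b_p}+\rho^2/4$. Apply this in each variable. The terms involving $\mu$ vanish by the normalization of $G$.
\end{proof}

\section{The Variational Formula}\label{sec:var}

We first vary the energy of a fixed measure, and then let the measure concentrate at points.

\begin{lm}\label{second}
Fix a measure $\sigma$ of mass zero and finite energy on the topological surface. Let $\calE_t(\sigma)$ be its energy on $X_t$, and define $\beta_\sigma$ by \eqref{beta} with the potential of $\sigma$ in place of $G(\cdot,p)$. Then $\calE_t(\sigma)$ is real analytic in $t$, and
$$\Delta\,\calE_t(\sigma)=-8\|\beta_\sigma\|^2 .$$
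\end{lm}

\begin{proof}
Changing the centre of the disc reparametrizes it by an isometry and multiplies the forms by constants of modulus one. So it suffices to work near $t=0$.

Let $W$ be the complex Sobolev space $W^{1,2}(X)$ modulo constants. It does not depend on $t$, as the identity $X\to X_t$ is quasiconformal. Give it the inner product
$$\langle f,k\rangle=\int\partial f\,\overline{\partial k}\,d\mu=\int\bar\partial f\,\overline{\bar\partial k}\,d\mu,$$
where the second equality is Stokes' theorem. Define a contraction $T$ of $W$ by $\langle Tf,k\rangle=\int\partial f\,\overline{\bar\partial k}\,d\mu$. On $X_t$ the operator $\partial$ becomes $(\partial-\bar t\bar\partial)/\sqrt{1-|t|^2}$. The Dirichlet form of $X_t$ is therefore
$$\frac{4}{1-|t|^2}\big\langle(1+|t|^2-tT-\bar tT^*)f,k\big\rangle .$$
If $u$ is the potential of $\sigma$ on $X$, then $\sigma(k)=4\langle k,u\rangle$. Thus
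$$\calE_t(\sigma)=4(1-|t|^2)\big\langle(1+|t|^2-tT-\bar tT^*)^{-1}u,u\big\rangle .$$
This is real analytic, and the coefficient of $t\bar t$ is
$$4\big(\|Tu\|^2+\|T^*u\|^2-2\|u\|^2\big).$$

Now $\|Tu\|$ is the norm of the projection of $\partial u\in L^2(\mu)$ to the closed subspace $\bar\partial W$. By Weyl's lemma, the orthogonal complement of $\bar\partial W$ consists of the functions $\overline{\eta/\omega}$ with $\eta$ holomorphic. Hence $\|Tu\|^2=\|u\|^2-\|\beta_\sigma\|^2$. Similarly $\|T^*u\|$ is the norm of the projection of $\bar\partial u$ to $\partial W$. Since $u$ is real, conjugation gives $\|T^*u\|=\|Tu\|$.
\end{proof}

\begin{thm}\label{var}
For all $p,q\in X$ we have
$$\Delta G_t(p,q)=\frac{\delta_{pq}}{4\pi b_p}-8\Re\langle\beta_p,\beta_q\rangle .$$
In particular,
\begin{equation}\label{lapE}
\Delta E=\frac1{4\pi N}-8\|\beta\|^2 .
\end{equation}
\end{thm}

\begin{proof}
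Take real weights $s_p$ on a finite set of points and put $\sigma_\varepsilon=\sum s_p(\nu_{p,\varepsilon}-\mu)$. The circles are taken in the metric of $X=X_0$, so $\sigma_\varepsilon$ does not depend on $t$.

Let $b=b_p$. In the coordinate $w$ of $X_t$ at $p$, the measure $\nu_{p,\varepsilon}$ is the image of the uniform measure on $|\zeta|=1$ under
$$\zeta\longmapsto\varepsilon^{1/b}(1-|t|^2)^{-1/(2b)}\,\Phi(\zeta),\qquad \Phi(\zeta)=\zeta(1+t\zeta^{-2b})^{1/b}.$$
The map $\Phi$ is univalent on a neighbourhood of $\{|\zeta|\ge1\}$. Indeed, $v\mapsto v+t/v$ is injective and nonzero for $|v|>\sqrt{|t|}$. So $\Phi(\zeta)=\Phi(\zeta')$ implies $\zeta^b=\zeta'^b$, and then $\zeta=\zeta'$. It follows that $\log|(\Phi(\zeta)-\Phi(\zeta'))/(\zeta-\zeta')|$ is harmonic in $\zeta$ outside the unit disc. It vanishes at infinity, so its mean over the unit circle is zero. The mean of $\log|\zeta-\zeta'|$ is also zero for $|\zeta'|=1$. Consequently
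$$\calE_t(\sigma_\varepsilon)=\sum_{p,q}s_ps_qG_t(p,q)+\sum_p\frac{s_p^2}{4\pi b_p}\big(\log(1-|t|^2)-2\log\varepsilon\big)+o(1)$$
as $\varepsilon\to0$, locally uniformly in $t$.

In a conformal coordinate $w$, the integrand defining $\beta_y(\eta)$ is $O(|w-w(y)|^{-1})\,|dw|^2$, also near the zeros of $\omega$. Hence $\beta_y$ is jointly continuous in $(t,y)$. So $\beta_{\sigma_\varepsilon}=\sum s_p\int\beta_y\,d\nu_{p,\varepsilon}(y)$ tends to $\sum s_p\beta_p$, locally uniformly in $t$. We may now pass to the limit in Lemma \ref{second} in the sense of distributions. As $\Delta\log(1-|t|^2)=-1$, we get
$$\Delta\sum_{p,q}s_ps_qG_t(p,q)=\sum_p\frac{s_p^2}{4\pi b_p}-8\Big\|\sum_ps_p\beta_p\Big\|^2 .$$
Polarization gives the first formula, and $s_p=b_p/N$ gives \eqref{lapE}.
\end{proof}

\begin{cor}\label{hyp}
On $\calH^{\rm hyp}(2g-2)$ and $\calH^{\rm hyp}(g-1,g-1)$ we have $\beta=0$.
\end{cor}

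\begin{proof}
The hyperelliptic involution acts by $-1$ on all holomorphic differentials and preserves $u=\sum b_pG(\cdot,p)$. Thus $\eta/\omega$ is even and $\partial u$ is odd.
\end{proof}

\section{Degeneration and the Count of Cylinders}\label{sec:count}

\subsection{The leading term}
Call a cylinder \emph{tall} if $h>4$. A tall cylinder has $\ell<1/4$. Distinct tall cylinders are disjoint, since otherwise a closed geodesic of one would cross the other. In this subsection $K$ denotes constants that depend only on the stratum, and $\Lambda=1+|\log\sys X|$.

\begin{prop}\label{lead}
Every surface of area one satisfies
\begin{align}
E&\ge\frac1{12}\sum_{C\ \rm tall}ah^2-K\Lambda,\label{low1}\\
\int G(x,x)\,d\mu(x)&\ge\frac1{12}\sum_{C\ \rm tall}(2-a)h^2-K\Lambda.\label{low2}
\end{align}
On $\calH(2g-2)$ and on $\calH^{\rm hyp}(g-1,g-1)$ we also have
\begin{equation}\label{up}
E\le\frac1{12}\sum_{C\ \rm tall}ah^2+K\Lambda .
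\end{equation}
\end{prop}

\begin{proof}
Put $\rho=\frac13\sys X$ and $\sigma=\sum_{p\in Z}\frac{b_p}N\nu_{p,\rho}-\mu$. By Lemma \ref{smear}, $|E-\calE(\sigma)|\le K\Lambda$. On a cylinder let $y\in(0,h)$ be the height coordinate.

\textbf{Step 1.} Let $u=-y(h-y)/2$ on each tall cylinder and $u=0$ elsewhere. Then $D(u)=-\mu(u)=\sum ah^2/12$. The function $u$ vanishes on $Z$, and $|\nabla u|\le1/(2\sys X)$ because $h\le1/\ell$. So $|u|\le1/6$ on the circles of radius $\rho$. Inserting $u$ in \eqref{energy} proves \eqref{low1}.

\textbf{Step 2.} For $x\notin Z$ put $\rho_x=\frac13\min(\sys X,d(x,Z))$. The disc of this radius about $x$ is embedded. Also $\int|\log\rho_x|\,d\mu\le K\Lambda$, since $\mu\{d(\cdot,Z)<r\}\le\pi Nr^2$.

If $x$ lies in no tall cylinder, put $u_x=u$. If $x$ lies at height $\theta h$ in a tall cylinder $C$, obtain $u_x$ by adding to $u$, on $C$, the function $\min((1-\theta)y,\theta(h-y))/\ell$. Direct integration gives $u_x(x)-\mu(u_x)=D(u_x)$ in both cases. In the second case
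$$D(u_x)=D(u)+(h/\ell-h^2)\,\theta(1-\theta).$$
Thus $\int D(u_x)\,d\mu(x)=\sum(2-a)h^2/12$. Since $|\nabla u_x|\le2/\sys X$, formula \eqref{energy} gives $\calE(\nu_{x,\rho_x}-\mu)\ge D(u_x)-2$. Apply Lemma \ref{smear} and integrate over $x$ to obtain \eqref{low2}.

\textbf{Step 3.} For the upper bound we first show that a point $x$ with $r=d(x,Z)>4$ lies in a tall cylinder; compare \cite{MS}. The open Euclidean disc of radius $r$ is immersed in $X\setminus Z$ by a local translation $\phi$ with $\phi(0)=x$. The unit disc has area greater than one, so two of its points, differing by a vector $v$ with $0<|v|<2$, have the same image. By continuation, $\phi(\zeta+v)=\phi(\zeta)$ for $|\zeta|<r-2$. Hence $x$ lies in a cylinder of height at least $2(r-2)>4$.

Remove from each tall cylinder its \emph{core} $\{\ell<y<h-\ell\}$, and call the remaining set $X'$. Then $d(\cdot,Z)\le4$ on $X'$. A shortest segment from a point of $X'$ to $Z$ stays in $X'$. Indeed, on entering a core it would have length at most $2\ell$ left, which is less than the height of the core. So, up to a null set, $X'$ is the disjoint union over $p\in Z$ of regions $\{r<R(\theta)\}$ in polar coordinates about $p$, with $\rho\le R(\theta)\le4$.

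\textbf{Step 4.} Now let $u$ be the potential of $\sigma$. In the two cases of \eqref{up}, the mean $\nu_{p,\rho}(u)$ does not depend on $p\in Z$: either there is one zero, or the involution preserves $u$ and exchanges the two zeros. Subtract a constant to make this mean zero. Then $\calE(\sigma)=-2\mu(u)-D(u)$.

Let $D'$ be the Dirichlet integral of $u$ over $X'$. The trace inequality on the disc of radius $\rho$, which is scale invariant, gives $\int u(\rho,\theta)^2d\theta\le KD'$. Along a ray of length $R\ge\max(r,\rho)$ issuing from $p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ray}
u(r,\theta)^2\le2u(\rho,\theta)^2+2\,|\log(r/\rho)|\int_0^{R}|\nabla u(s,\theta)|^2s\,ds .
\end{equation}
Integration over the regions of Step 3 yields $\int_{X'}u^2d\mu\le K\Lambda D'$.

Let $m$ be the mean of $u$ over a boundary circle of a core. Choose a zero on the adjacent boundary of the cylinder. It is the apex of an isosceles triangle in $X'$, of height $\ell$, whose base is that circle. The rays to the base have lengths between $\rho$ and $1$, and normalized length on the base is comparable to $d\theta$. So \eqref{ray} also gives $m^2\le K\Lambda D'$.

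On a core $C^\circ$, let $\varphi(y)$ be the mean of $u$ over the closed geodesic at height $y$, and let $m^\pm$ be its two boundary values. Integration by parts gives
$$\int_{C^\circ}u\,d\mu=\mu(C^\circ)\frac{m^++m^-}2-\ell\int_\ell^{h-\ell}\Big(y-\frac h2\Big)\varphi'(y)\,dy .$$
The Dirichlet integral of $u$ over $C^\circ$ is at least $\ell\int\varphi'^2$. Completing the square, we see that $C^\circ$ contributes at most $\ell h^3/12+a|m^++m^-|$ to $-2\mu(u)-D(u)$. Adding all contributions,
$$\calE(\sigma)\le\frac1{12}\sum_{C\ \rm tall}ah^2+K\sqrt{\Lambda D'}-D' .$$
The last two terms add up to at most $K^2\Lambda/4$, which proves \eqref{up}.
\end{proof}

\subsection{Circle averages}
Let $A_R$ denote the mean over the circle of hyperbolic radius $R$ about $0\in\DD$, and put $L=e^{R/2}$. We use two known facts about a fixed surface:
\begin{itemize}
\item the number of cylinders with $\ell\le L$ is $O(L^2)$ \cite{Ma};
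\item $A_R(1/\sys X_t)$ is bounded in $R$ \cite[Theorem 5.2]{EM}.
\end{itemize}
The second fact gives $A_R(\Lambda)=O(1)$. The cylinders of $X_t$ are those of $X$, with the same areas. We write $h_t$ for their heights on $X_t$.

\begin{lm}\label{avg}
For any bounded weight $\kappa(C)$ independent of $t$,
$$A_R\Big(\sum_{h_t>4}\kappa\,h_t^2\Big)=\sum_{\ell\le L}\kappa\,h^2+O(1).$$
\end{lm}

\begin{proof}
For each cylinder, with a suitable origin for the angle $\theta$ on the circle,
$$h_t^2=\frac{h^2}{L^2\cos^2(\theta/2)+L^{-2}\sin^2(\theta/2)} .$$
The mean of this function is $h^2$. If $\ell>L$, then $h<1/L$ and the cylinder is nowhere tall on the circle. If $\ell\le L$, the part of the mean coming from $h_t\le4$ is at most the mean of $\min(16,h^2L^{-2}\cos^{-2}(\theta/2))$. This is $O(h/L)$ with an absolute constant. Finally $\sum_{\ell\le L}h\le\sum_{\ell\le L}1/\ell=O(L)$.
\end{proof}

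\begin{thm}\label{count}
For every surface of area one, \eqref{square} holds, and
$$\sum_{\ell\le L}\frac{a^3}{\ell^2}\le\frac{6}{\pi N}\log L-96\int_0^{R}\!\!\int_0^rA_s(\|\beta\|^2)\,\frac{\sinh s}{\sinh r}\,ds\,dr+O(1).$$
This is an equality on $\calH(2g-2)$ and on $\calH^{\rm hyp}(g-1,g-1)$. In particular \eqref{cube} always holds, and it is an equality on the hyperelliptic components.
\end{thm}

\begin{proof}
For a smooth function $f$ on $\DD$, Green's formula reads
$$A_R(f)=f(0)+\int_0^R\!\!\int_0^rA_s(\Delta f)\,\frac{\sinh s}{\sinh r}\,ds\,dr .$$
When $\Delta f=1$ the double integral is $2\log\cosh(R/2)=2\log L+O(1)$. Apply this to $f=12E$ and use \eqref{lapE}. By \eqref{low1} and Lemma \ref{avg} with $\kappa=a$, the left side is at least $\sum_{\ell\le L}ah^2-O(1)$, and $ah^2=a^3/\ell^2$. This proves the inequality, and \eqref{up} gives the equality. On the hyperelliptic components $\beta=0$ by Corollary \ref{hyp}.

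For $x\notin Z$, Theorem \ref{var} gives $\Delta G_t(x,x)\le1/(4\pi)$. Hence $A_R(G_t(x,x))\le G(x,x)+\frac1{2\pi}\log L$. The function $G(x,x)$ has only logarithmic singularities, at the zeros, so we may integrate over $x$. Then \eqref{low2} and Lemma \ref{avg} with $\kappa=2-a$ give \eqref{square}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The torus}
The same proofs apply to $\CC/(\ZZ+\tau\ZZ)$, rescaled to area one, with $Z$ a single marked point. Here $N=1$, $\beta=0$ and
$$E=-\frac1{2\pi}\log\big(2\pi\sqrt{\Im\tau}\,|\eta(\tau)|^2\big),$$
with $\eta$ the Dedekind function. This is the function in Kronecker's first limit formula. Both \eqref{cube} and \eqref{square} become the classical equality $\sum|v|^{-2}=\frac6\pi\log L+O(1)$, summed over primitive vectors of length at most $L$ up to sign.

\subsection{Generic surfaces}
In a stratum component of dimension $m=2g+n-1$, the proportion of cylinders of area at least $x$ on a generic surface is $(1-x)^{m-2}$ \cite{Vo}. So $c_3=6c_{\rm area}/(m(m+1))$, where $c_{\rm area}$ is the constant for the weight $a$. Theorem \ref{count} then gives
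$$c_{\rm area}\le\frac{m(m+1)}{2\pi^2N},$$
with equality on the hyperelliptic components. For $\calH(2)$ and $\calH(1,1)$ we recover the known values $10/(3\pi^2)$ and $15/(4\pi^2)$.

For $\calH^{\rm odd}(4)$ one has $c_{\rm area}=18/(5\pi^2)$ \cite{EKZ,CM}. Thus $\pi^2c_3=18/35$ for a generic surface, and \eqref{cube} is strict. An algebraically primitive Veech surface in the same component has $\pi^2c_3=21/35$, by Theorem \ref{MW} below.

\section{Teichm\"uller Curves}\label{sec:teich}

We now parametrize the disc by $X_\tau=(X,(\Re\omega+\tau\Im\omega)/\sqrt Y)$, where $\tau\in\HH$ and $Y=\Im\tau$.

\subsection{The contribution of a cusp}
Suppose that $X$ is a union of horizontal cylinders, with lengths $\ell_e$, moduli $k_e=h_e/\ell_e$ and areas $a_e$. As $Y\to\infty$, the curve $X_\tau$ tends to a stable curve. Its dual graph $\Gamma$ has an edge for each cylinder, and a vertex for each component of the union of the horizontal saddle connections.

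Give the edge $e$ the length $k_e$ and a uniformly distributed charge $-a_e$. For each zero $p$, put the charge $b_p/N$ at the corresponding vertex. Let $\calE(\Gamma)$ be the energy of this charge, defined by \eqref{energy} on $\Gamma$. Using functions that vanish at the vertices, we find
\begin{equation}\label{graph}
\calE(\Gamma)\ge\frac1{12}\sum_ek_ea_e^2,
\end{equation}
with equality if there is only one vertex.

\begin{prop}\label{cusp}
We have $E(X_\tau)=Y\calE(\Gamma)+O(\log Y)$, uniformly in $\Re\tau$.
\end{prop}

\begin{proof}
Fix a small $\varepsilon>0$, and put $\rho=\varepsilon/\sqrt Y$ and $\sigma=\sum\frac{b_p}N\nu_{p,\rho}-\mu$. By Lemma \ref{smear} it suffices to show that $\calE(\sigma)=Y\calE(\Gamma)+O(1)$.

Multiply the metric by $\sqrt Y$. This does not change Dirichlet integrals, and the cylinders now have lengths $\ell_e$. For each vertex $v$ let $U_v$ consist of its saddle connections together with the adjacent collars of height one. The isometry type of $U_v$ does not depend on $\tau$. Collapse each $U_v$, and each remaining closed horizontal geodesic, to a point. We get a graph whose edges we give the lengths $k_eY-2/\ell_e$. Let $\sigma_Y$ be the image of $\sigma$. Pulling back functions from the graph preserves Dirichlet integrals, so $\calE(\sigma)\ge\calE(\sigma_Y)$.

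Conversely, let $j$ be the derivative of the potential of $\sigma_Y$. It is bounded independently of $Y$. For a function $u$ on the surface, let $\varphi$ be its mean over the collapsed closed geodesics. Integration by parts on the edges gives
$$\sigma(u)=\int j\varphi'+\sum_v\lambda_v(u).$$
Here $\lambda_v(u)$ is a combination of the means of $u$ over $U_v$, over its boundary circles, and over the small circles about its zeros. The coefficients are bounded and add up to zero. By the Poincar\'e and trace inequalities, $\lambda_v(u)^2$ is at most a fixed constant times the Dirichlet integral of $u$ over $U_v$. Hence $2\sigma(u)-D(u)\le\int j^2+O(1)=\calE(\sigma_Y)+O(1)$.

Finally, the energy on a graph is a smooth function of the charges and the positive edge lengths, and is homogeneous of degree one in the lengths. So $\calE(\sigma_Y)=Y\calE(\Gamma)+O(1)$.
\end{proof}

Let $X$ be a Veech surface, and let $V\subset\operatorname{PSL}_2(\RR)$ be the lattice by which its affine group acts on $\HH$. For each cusp $c$, move $X$ in its $\SL_2(\RR)$-orbit so that the stabilizer of $c$ is generated by $\tau\mapsto\tau+1$. The surface is then a union of horizontal cylinders \cite{Ve}, and $k_e$ is the number of twists, possibly fractional. Call the resulting graph $\Gamma_c$.

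\begin{thm}\label{covol}
For every Veech surface,
$$\frac{\area(V\backslash\HH)}{4\pi N}=\sum_c\calE(\Gamma_c)+8\int_{V\backslash\HH}\|\beta\|^2 .$$
\end{thm}

\begin{proof}
The function $E$ is invariant under $V$. Let $M(Y)$ be the sum over the cusps of its means on the horocycles of height $Y$. By Stokes' theorem, $M'(Y)$ is the integral of $\Delta E$ over the part of $V\backslash\HH$ below these horocycles. Since $\Delta E$ is bounded above, $M'(Y)$ tends to $\int\Delta E\in[-\infty,\infty)$. This limit equals $\lim M(Y)/Y$, which is $\sum_c\calE(\Gamma_c)$ by Proposition \ref{cusp}. Now use \eqref{lapE}.
\end{proof}

\begin{cor}\label{origami}
Let $\calO$ be the $\SL_2(\ZZ)$-orbit of a surface tiled by $d$ unit squares. Then, summing over horizontal cylinders,
$$\frac1{\#\calO}\sum_{S\in\calO}\ \sum_{C\subset S}\ell h^3\le\frac{d^2}{2g-2+n},$$
with equality in the hyperelliptic components.
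\end{cor}

\begin{proof}
The mean $f(\tau)$ of $E(S_\tau)$ over $S\in\calO$, with the surfaces rescaled to area one, is invariant under $\SL_2(\ZZ)$. The modular curve has area $\pi/3$. The previous proof therefore gives $\lim f/Y\le1/(12N)$, with equality if $\beta=0$. By \eqref{graph} this limit is at least the mean of $\sum\ell h^3/(12d^2)$. In the hyperelliptic components it equals that mean by \eqref{up}, and $\beta=0$.
\end{proof}

For example, the orbit of the L-shaped surface with four squares in $\calH(2)$ has nine elements. The inner sum is $4$ for seven of them and $10$ for the other two. Its mean is $16/3$, as predicted.

\subsection{Algebraically primitive curves}
Let $B$ be a finite unramified cover of $V\backslash\HH$ which carries the family of curves, and over which the zeros are sections. Let $J\to B$ be the family of Jacobians. After enlarging the cover, we may use the following two theorems of M\"oller.
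\begin{itemize}
\item An isogeny factor of $J$ has real multiplication by the trace field, with $\omega$ as an eigenform \cite{Mo1}. In particular, the symplectic projection $\Pi$ of $H_1(X,\RR)$ onto the plane dual to $\langle\Re\omega,\Im\omega\rangle$ is a real linear combination of endomorphisms of $J$ over $B$.
\item This factor has only finitely many sections over $B$ \cite{Mo2}.
\end{itemize}
The curve is \emph{algebraically primitive} if the trace field has degree $g$. In that case the factor is all of $J$.

\begin{thm}\label{MW}
Suppose that every section of $J\to B$ is torsion, as is the case for an algebraically primitive curve. Then for every zero $p$ and every $x\ne p$, the function $G_t(x,p)$ is harmonic in $t$, and $\beta_p=0$ on the whole disc. Consequently
$$\area(V\backslash\HH)=4\pi N\sum_c\calE(\Gamma_c),$$
and if $n=1$ then equality holds in \eqref{cube}.
\end{thm}

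\begin{proof}
Over $\DD$ identify $J$ real analytically with $\DD\times H_1(X,\RR)/H_1(X,\ZZ)$. For an endomorphism $e$ of $J$, let $L_e$ be the pull-back of the Poincar\'e bundle by $(\mathrm{id},e)$. The Poincar\'e bundle has a Hermitian metric whose Chern form is constant in these real coordinates; see \cite{Ha}. With the appropriate choice of sign, the Chern form of $L_e$ is
$$\xi_e(v,v')=ev\cdot v'+v\cdot ev',$$
where the dot is the intersection pairing. This expression is linear in $e$.

Let $\iota(x)=[x-p]$ be the Abel--Jacobi map of the family, and let $m_e$ be the degree of $\iota^*L_e$ on the fibres. The bundle $\iota^*L_e(-m_ep)$ defines a section of $J\to B$, which is torsion. So some power of this bundle is pulled back from $B$, and becomes trivial over $\DD$. Thus a power $\iota^*L_e^k$ has a meromorphic section $\vartheta$ over $\DD\times X$ with divisor $km_e[p]$, where $[p]=\DD\times\{p\}$. By the Poincar\'e--Lelong formula, $\psi_e=\frac1k\log\|\vartheta\|$ satisfies
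$$\frac i\pi\partial\bar\partial\psi_e=m_e[p]-\iota^*\xi_e$$
on the total space of the family.

The fixed forms $\Re\omega$ and $\Im\omega$ are harmonic on every $X_t$. Hence the corresponding two real coordinates of $\iota(t,x)$ are $\int_p^x\Re\omega$ and $\int_p^x\Im\omega$, independently of $t$. It follows that $\iota^*\xi_\Pi=2\mu$, where $\mu$ is pulled back from $X$ to $\DD\times X$. A real linear combination $\psi$ of the functions $\psi_e$ therefore satisfies
$$\frac i\pi\partial\bar\partial\psi=[p]-\mu .$$

Restriction to the fibres gives $\psi(t,x)=-2\pi G_t(x,p)+c(t)$. For $x\ne p$, the right side of the last display vanishes on the holomorphic curve $\DD\times\{x\}$, so $\psi(t,x)$ is harmonic in $t$. Then $c(t)=\int\psi(t,x)\,d\mu(x)$ is harmonic, and so is $G_t(x,p)$.

Put $z=\int_p^x\omega$ for $x$ near $p$. As $x\to p$, the harmonic functions $G_t(x,p)+\frac1{2\pi b_p}\log|z+t\bar z|$ converge locally uniformly to
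$$G_t(p,p)+\frac1{4\pi b_p}\log(1-|t|^2).$$
Hence $\Delta G_t(p,p)=1/(4\pi b_p)$, and Theorem \ref{var} gives $\beta_p=0$. The last two assertions follow from Theorems \ref{covol} and \ref{count}.
\end{proof}

As a check, consider the double regular $q$-gon with $q=2g+1$ \cite{Ve}. It has one cusp, with $k_e=1$ and $a_e=\frac4q\sin^2(\pi e/q)$ for $1\le e\le g$. So $\sum k_ea_e^2=3/q$. Theorem \ref{covol} and Corollary \ref{hyp} give the area $\pi(q-2)/q$, which is the covolume of the triangle group $(2,q,\infty)$.

\begin{thebibliography}{EFW}

\bibitem[BD]{BD} J.~Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points, I: $p$-adic heights}, Duke Math. J. 167 (2018).

\bibitem[CM]{CM} D.~Chen and M.~M\"oller, \emph{Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus}, Geom. Topol. 16 (2012).

\bibitem[dJ]{dJ} R.~de Jong, \emph{Faltings delta-invariant and semistable degeneration}, J. Differential Geom. 111 (2019).

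\bibitem[EFW]{EFW} A.~Eskin, S.~Filip and A.~Wright, \emph{The algebraic hull of the Kontsevich--Zorich cocycle}, Ann. of Math. 188 (2018).

\bibitem[EKZ]{EKZ} A.~Eskin, M.~Kontsevich and A.~Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).

\bibitem[EM]{EM} A.~Eskin and H.~Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem[Fay]{Fay} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[Fo]{Fo} G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).

\bibitem[Ha]{Ha} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of Moduli, vol.~I, International Press, 2013.

\bibitem[HN]{HN} X.~Hu and C.~Norton, \emph{General variational formulas for Abelian differentials}, Int. Math. Res. Not. (2020).

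\bibitem[Lee]{Lee} M.~Lee, \emph{Algebraically primitive Teichm\"uller curves in $\Omega\mathcal M_g(2g-2)^{\rm hyp}$}, arXiv:2609.26903.

\bibitem[LS]{LS} L.~Liu and W.~Su, \emph{Variation of extremal length functions on Teichm\"uller space}, Int. Math. Res. Not. (2017).

\bibitem[MY]{MY} F.~Maitani and H.~Yamaguchi, \emph{Variation of Bergman metrics on Riemann surfaces}, Math. Ann. 330 (2004).

\bibitem[Ma]{Ma} H.~Masur, \emph{The growth rate of trajectories of a quadratic differential}, Ergodic Theory Dynam. Systems 10 (1990).

\bibitem[MS]{MS} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991).

\bibitem[M\"o1]{Mo1} M.~M\"oller, \emph{Variations of Hodge structures of a Teichm\"uller curve}, J. Amer. Math. Soc. 19 (2006).

\bibitem[M\"o2]{Mo2} M.~M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. 165 (2006).

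\bibitem[Ve]{Ve} W.~Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. 97 (1989).

\bibitem[Vo]{Vo} Y.~Vorobets, \emph{Periodic geodesics on generic translation surfaces}, Contemp. Math. 385, Amer. Math. Soc., 2005.

\bibitem[Yam]{Yam} A.~Yamada, \emph{Precise variational formulas for abelian differentials}, Kodai Math. J. 3 (1980).

\bibitem[Zh]{Zh} S.~Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993).

\end{thebibliography}

\end{document}
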